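\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{maintheorem}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\conv}{{\rm conv}}
\newcommand{\dBM}{d_{\rm BM}}

\begin{document}

\title{{\bf A short proof of local stability of the volume product\\ at Hanner polytopes}
\footnotetext{2020 Mathematics Subject Classification 52A20, 52A40, 52B11.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J.~Kim proved that near a Hanner polytope the volume product of a symmetric convex body exceeds that of the cube by at least a constant times the Banach-Mazur distance, minus one, to that polytope. We give a short and elementary proof of this theorem. It uses Jensen's inequality and a matched pair of systems of barycentric coordinates, one on the polytope and one on its polar.
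\end{abstract}

\section{Introduction and Notation}

A \emph{symmetric convex body} is a compact convex set $K=-K$ in $\R^n$ with nonempty interior. Its \emph{polar} and its \emph{volume product} are
$$K^\circ=\{y\in\R^n:\ip xy\le1\text{ for all }x\in K\},\qquad \PP(K)=|K|\,|K^\circ|.$$
Since $\PP(TK)=\PP(K)=\PP(K^\circ)$ for $T\in{\rm GL}(n)$, the behavior of $\PP$ is studied in terms of the \emph{Banach-Mazur distance}
$$\dBM(K,L)=\min\{r\ge1: L\subset TK\subset rL\text{ for some }T\in{\rm GL}(n)\}.$$

Mahler \cite{Ma} conjectured that $\PP(K)\ge\PP(B_\infty^n)=4^n/n!$, where $B_\infty^n=[-1,1]^n$, and he settled the planar case. Later the inequality was proved for unconditional bodies \cite{SR}, for zonoids \cite{Re}, in dimension three \cite{IS}, and up to a factor $c^n$ in general \cite{BM}; see the survey \cite{FMZ}. A recent preprint of OpenAI \cite{OA} gives a proof in all dimensions by complex-analytic methods, together with the equality cases.

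The extremal bodies are built with two operations. The $\ell_\infty$-sum of $K_1\subset\R^{n_1}$ and $K_2\subset\R^{n_2}$ is $K_1\times K_2$, and their $\ell_1$-sum is $K_1\oplus_1K_2=\conv\big((K_1\times\{0\})\cup(\{0\}\times K_2)\big)$. Polarity interchanges the two sums. The bodies generated from $[-1,1]$ by these operations are the \emph{standard Hanner polytopes} \cite{Ha}. There are finitely many in each dimension, and their invertible linear images are the \emph{Hanner polytopes}. Our purpose is to give a simple proof of the following theorem of Kim \cite{Ki}.

\begin{maintheorem}
For every $n\ge1$ there are constants $\de_0(n),c(n)>0$ with the following property. If $K\subset\R^n$ is a symmetric convex body and
$$\de=\min\{\dBM(K,H)-1: H\text{ is a Hanner polytope in }\R^n\}$$
is at most $\de_0(n)$, then
$$\PP(K)\ge\PP(B_\infty^n)+c(n)\,\de.$$
\end{maintheorem}

Strict local minimality was first proved for the cube by Nazarov, Petrov, Ryabogin and Zvavitch \cite{NPRZ}. Their method was carried over to the simplex by Kim and Reisner \cite{KR}, and to Hanner polytopes in \cite{Ki}. One picks a point of $K$ and a point of $K^\circ$ for every face of $H$, joins these points along flags, and computes the differential of the volume of the resulting star-shaped polytopes. The linear gain needs a second argument, which in \cite{Ki} involves a special position of $K$ and the cliques and independent sets of a graph attached to $H$. The main theorem of \cite{OA} implies strict minimality but does not give a rate, and we make no use of it.

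From \cite{NPRZ} we keep the general strategy of comparing a gain of order $\de$ with an error of order $\de^2$, by means of pairs of points of $K$ and $K^\circ$. From \cite{Ki} we keep the induction over direct sums, and the use of the classical fact that vertices $v$ of $H$ and $w$ of $H^\circ$ always satisfy $\ip vw=\pm1$. The difference is that we work with vertices and facets only, and with $K$ in its Banach-Mazur position. The gain and the error then appear as the two terms of a single identity, \eqref{eq:identity} below.

In Section \ref{sec:general} we define balanced weights on a symmetric polytope and deduce from them a lower bound for $\PP(K)$. In Section \ref{sec:hanner} we construct such weights on Hanner polytopes. In Section \ref{sec:distance} we show that the gain in the lower bound controls the Banach-Mazur distance, which finishes the proof.

\medskip
\noindent{\bf Notation.}\quad Let $K\subset\R^n$ be a symmetric convex body.
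\begin{enumerate}
\item $|\cdot|$ : the volume of a set, or the Euclidean norm of a vector
\item $\norm x_K=\max_{y\in K^\circ}\ip xy$ \hfill({\it norm with unit ball $K$})
\item $\sigma_K(A)=|\{rx:x\in A,\ 0\le r\le1\}|\,/\,|K|$ for Borel $A\subset\partial K$ \hfill({\it cone measure})
\end{enumerate}
The cone measure is an even probability measure on $\partial K$, and it gives the formula for polar coordinates
\begin{equation}\label{eq:polar}
\int_{\R^n}f=n|K|\int_{\partial K}\int_0^\infty f(rx)\,r^{n-1}\,dr\,d\sigma_K(x).
\end{equation}

\section{Balanced weights on Polytopes}\label{sec:general}

Throughout this section $P$ is a symmetric convex polytope in $\R^n$, and $\sigma=\sigma_P$, $\tau=\sigma_{P^\circ}$. The letter $v$ always denotes a vertex of $P$, and $w$ a vertex of $P^\circ$. We write $v\sim w$ if $\ip vw=1$. The facets of $P$ and of $P^\circ$ are
$$F_w=\{x\in P:\ip xw=1\}\qquad\text{and}\qquad G_v=\{y\in P^\circ:\ip vy=1\}.$$
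They have positive cone measure and partition $\partial P$ and $\partial P^\circ$ up to null sets. Functions on $\partial P$ and $\partial P^\circ$ need only be defined almost everywhere for $\sigma$ and $\tau$, and pointwise statements about them are understood in the same sense.

\begin{definition}
Measurable functions $\la_v:\partial P\to[0,1]$ and $\mu_w:\partial P^\circ\to[0,1]$, one for each vertex, are \emph{balanced weights} for $P$ if the following conditions hold.
\begin{enumerate}
\item[{\bf (a)}] They are symmetric barycentric coordinates:
\begin{align*}
&\sum\nolimits_v\la_v(x)=1, &&\sum\nolimits_v\la_v(x)\,v=x, &&\la_{-v}(-x)=\la_v(x),\\
&\sum\nolimits_w\mu_w(y)=1, &&\sum\nolimits_w\mu_w(y)\,w=y, &&\mu_{-w}(-y)=\mu_w(y).
\end{align*}
\item[{\bf (b)}] If $v\sim w$, then $\la_v>0$ on $F_w$ and $\mu_w>0$ on $G_v$.
\item[{\bf (c)}] For all $v,w$ we have $\displaystyle\int_{F_w}\la_v\,d\sigma=\int_{G_v}\mu_w\,d\tau$. We denote this number by $\pi(v,w)$.
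\end{enumerate}
\end{definition}

The definition is symmetric in $P$ and $P^\circ$. For $x\in F_w$, condition (a) gives $\sum_v\la_v(x)(1-\ip vw)=0$, so $\la_v$ vanishes on $F_w$ unless $v\sim w$. Likewise $\mu_w$ vanishes on $G_v$ unless $v\sim w$. Hence $\pi(v,w)>0$ exactly when $v\sim w$, and $\sum_{v\sim w}\pi(v,w)=1$.

In probabilistic language, (a) describes a martingale coupling (see \cite{St}) of each cone measure with a measure on vertices. Condition (c) says that the two couplings induce the same distribution on vertex-facet pairs. It takes over the role of the equal volumes of flag simplices in \cite{NPRZ,Ki}.

Now let $K$ be a symmetric convex body with
\begin{equation}\label{eq:position}
P\subset K\subset(1+\de)P,
\end{equation}
and put $p(x)=\nabla\norm x_K$ and $q(y)=\nabla\norm y_{K^\circ}$. A norm is differentiable almost everywhere, and its gradient is odd and constant along rays. So $p$ and $q$ are defined almost everywhere on $\partial P$ and $\partial P^\circ$, and
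\begin{equation}\label{eq:gradient}
p(x)\in K^\circ,\quad \ip x{p(x)}=\norm x_K,\qquad\quad q(y)\in K,\quad \ip{q(y)}y=\norm y_{K^\circ}.
\end{equation}

\begin{lemma}\label{lem:gradient}
There is a constant $C_0$, depending only on $P$, such that \eqref{eq:position} implies
$$\int_{F_w}|p-w|\,d\sigma\le C_0\de\qquad\text{and}\qquad\int_{G_v}|q-v|\,d\tau\le C_0\de\qquad\text{for all }v,w.$$
\end{lemma}

\begin{proof}
On the pyramid $Q=\conv(\{0\}\cup F_w)$ we have $\norm x_P=\ip xw\le1$. Thus, by \eqref{eq:position}, the convex function $u(x)=\norm x_K-\ip xw$ maps $Q$ into $[-\de,0]$. Along a segment in $Q$ it is nonincreasing and then nondecreasing, so its total variation there is at most $2\de$. By Fubini's theorem, $\int_Q|\partial_iu|$ is at most $2\de$ times the $(n-1)$-dimensional volume of the projection of $Q$ along the $i$-th axis. Since $\nabla u=p-w$ is constant along rays, \eqref{eq:polar} gives
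$$\int_{F_w}|p-w|\,d\sigma=\frac1{|P|}\int_Q|\nabla u|\le\frac1{|P|}\sum_{i=1}^n\int_Q|\partial_iu|\le C_0\de.$$
The second estimate is proved in the same way, since $\norm y_{K^\circ}-\ip vy$ maps $\conv(\{0\}\cup G_v)$ into $[0,\de]$.
\end{proof}

Call two families of points $q_v\in K$ and $p_w\in K^\circ$ a \emph{copy of $P$ in $K$} if $q_{-v}=-q_v$ and $p_{-w}=-p_w$. The \emph{defect} of the copy is
$$\eta=\max_{v\sim w}\big(1-\ip{q_v}{p_w}\big)\ge0.$$

\begin{proposition}\label{prop:volume}
Suppose that $P$ has balanced weights. Then there are constants $c,C>0$, depending only on $P$ and the weights, such that for every $K$ satisfying \eqref{eq:position} there is a copy of $P$ in $K$ whose defect $\eta$ satisfies
$$\PP(K)\ge\PP(P)\,(1+c\eta-C\de^2).$$
\end{proposition}

\begin{proof}
Let $A=\int\norm x_K\,d\sigma$ and $B=\int\norm y_{K^\circ}\,d\tau$. By \eqref{eq:polar}, the inequality $s^{-n}\ge e^{n(1-s)}$ and Jensen's inequality,
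$$|K|=|P|\int\norm x_K^{-n}\,d\sigma\ge|P|\,e^{n(1-A)}.$$
Similarly $|K^\circ|\ge|P^\circ|\,e^{n(1-B)}$. Therefore
\begin{equation}\label{eq:jensen}
\PP(K)\ge\PP(P)\,e^{n(2-A-B)}\ge\PP(P)\,\big(1+n(2-A-B)\big).
\end{equation}

To compute $2-A-B$, define for $v\sim w$
$$p_{vw}=\frac1{\pi(v,w)}\int_{F_w}\la_v\,p\,d\sigma,\qquad q_{vw}=\frac1{\pi(v,w)}\int_{G_v}\mu_w\,q\,d\tau.$$
By (c), both are averages with respect to probability measures, so $p_{vw}\in K^\circ$ and $q_{vw}\in K$. Substituting the barycentric expansions (a) of $x$ and $y$ into \eqref{eq:gradient} and integrating facet by facet, we get
$$A=\sum_{v\sim w}\pi(v,w)\,\ip v{p_{vw}},\qquad B=\sum_{v\sim w}\pi(v,w)\,\ip{q_{vw}}w.$$
Since $\ip vw=1$ in every term and the coefficients $\pi(v,w)$ add up to $1$, it follows that
\begin{equation}\label{eq:identity}
2-A-B=\sum_{v\sim w}\pi(v,w)\big(1-\ip{q_{vw}}{p_{vw}}\big)+\sum_{v\sim w}\pi(v,w)\,\ip{q_{vw}-v}{p_{vw}-w}.
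\end{equation}
By Lemma \ref{lem:gradient}, both $|p_{vw}-w|$ and $|q_{vw}-v|$ are at most $C_0\de/\pi(v,w)$. So the second sum in \eqref{eq:identity} is at least $-C_1\de^2$, where $C_1=C_0^2\sum_{v\sim w}1/\pi(v,w)$.

All terms of the first sum are nonnegative. To bound this sum from below by a defect, we pass to averages that depend on one vertex only. Put
$$f_w=\min_{v:\,v\sim w}\la_v,\quad a_w=\int_{F_w}f_w\,d\sigma,\qquad\quad g_v=\min_{w:\,v\sim w}\mu_w,\quad b_v=\int_{G_v}g_v\,d\tau.$$
By (b), $a_w>0$ and $b_v>0$. The points
$$p_w=\frac1{a_w}\int_{F_w}f_w\,p\,d\sigma\in K^\circ,\qquad q_v=\frac1{b_v}\int_{G_v}g_v\,q\,d\tau\in K$$
form a copy of $P$ in $K$, because $p$ and $q$ are odd and the weights are symmetric. Let $\eta$ be its defect. By \eqref{eq:gradient} we have $1-\ip{q(y)}{p(x)}\ge0$. Hence, for $v\sim w$,
\begin{align*}
\pi(v,w)^2\big(1-\ip{q_{vw}}{p_{vw}}\big)
&=\int_{F_w}\int_{G_v}\la_v(x)\,\mu_w(y)\,\big(1-\ip{q(y)}{p(x)}\big)\,d\tau(y)\,d\sigma(x)\\
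&\ge\int_{F_w}\int_{G_v}f_w(x)\,g_v(y)\,\big(1-\ip{q(y)}{p(x)}\big)\,d\tau(y)\,d\sigma(x)\\
&=a_wb_v\big(1-\ip{q_v}{p_w}\big).
\end{align*}
As $\pi(v,w)\le1$, the first sum in \eqref{eq:identity} is at least $c_1\eta$, where $c_1=\min_{v,w}a_wb_v$. Thus $2-A-B\ge c_1\eta-C_1\de^2$, and \eqref{eq:jensen} completes the proof.
\end{proof}

\begin{remark}[{\it What remains to be done}]
The Main theorem will follow from Proposition \ref{prop:volume} once we know two facts: Hanner polytopes have balanced weights, and every copy of a Hanner polytope $H$ in $K$ has defect at least a constant times $1-1/\dBM(K,H)$. These are Propositions \ref{prop:weights} and \ref{prop:distance}.
\end{remark}

\section{Weights on Hanner polytopes}\label{sec:hanner}

We first record the well-known form of the cone measures of direct sums. Let $P_1\subset\R^{n_1}$ and $P_2\subset\R^{n_2}$ be symmetric convex polytopes, let $n=n_1+n_2$, and let
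$$P=P_1\times P_2,\qquad P^\circ=P_1^\circ\oplus_1P_2^\circ.$$
Denote by $\sigma,\tau,\sigma_i,\tau_i$ the cone measures of $P,P^\circ,P_i,P_i^\circ$, and by $m_i$ the uniform probability measure on $P_i$.

\begin{lemma}\label{lem:sums}
With this notation the following statements hold.
\begin{enumerate}
\item[\rm(i)] The measure $\sigma$ equals $\frac{n_1}n\,\sigma_1\otimes m_2$ on $\partial P_1\times P_2$, and $\frac{n_2}n\,m_1\otimes\sigma_2$ on $P_1\times\partial P_2$.
\item[\rm(ii)] The measure $\tau$ is the distribution of $(ty_1,(1-t)y_2)$, where $t,y_1,y_2$ are independent, $y_i$ has distribution $\tau_i$, and $t\in(0,1)$ has density proportional to $t^{n_1-1}(1-t)^{n_2-1}$. The mean of $t$ is $n_1/n$.
\item[\rm(iii)] $n!\,\PP(P)=n_1!\,\PP(P_1)\cdot n_2!\,\PP(P_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A\subset\partial P_1$ and $B\subset P_2$ be Borel sets. For $x_1\in A$ and $0<r\le1$, the fiber over $rx_1$ of the cone with base $A\times B$ is $rB$. By \eqref{eq:polar} for $P_1$, the cone has volume
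$$n_1|P_1|\,\sigma_1(A)\,|B|\int_0^1r^{n_1-1+n_2}\,dr=\frac{n_1}n\,|P|\,\sigma_1(A)\,m_2(B).$$
This proves (i). Next write $y=(rty_1,r(1-t)y_2)$ with $y_i\in\partial P_i^\circ$, so that $r=\norm y_{P^\circ}$. Applying \eqref{eq:polar} in each factor, we obtain
$$dy=n_1n_2\,|P_1^\circ|\,|P_2^\circ|\;r^{n-1}dr\;t^{n_1-1}(1-t)^{n_2-1}dt\;d\tau_1(y_1)\,d\tau_2(y_2).$$
Comparison with \eqref{eq:polar} for $P^\circ$ gives (ii). Evaluating the beta integral in $t$ gives $n!\,|P^\circ|=n_1!\,n_2!\,|P_1^\circ|\,|P_2^\circ|$, which is (iii).
\end{proof}

\begin{proposition}\label{prop:weights}
Let $H\subset\R^n$ be a standard Hanner polytope. Then $\PP(H)=4^n/n!$,
\begin{equation}\label{eq:CL}
\ip vw=\pm1\qquad\text{for all vertices $v$ of $H$ and $w$ of $H^\circ$},
\end{equation}
and $H$ has balanced weights.
\end{proposition}

\begin{proof}
We argue by induction on $n$. For $H=[-1,1]$, let $\la_v$ and $\mu_w$ be the indicator functions of $\{v\}$ and $\{w\}$. Let $n\ge2$. All three assertions are symmetric in $H$ and $H^\circ$, so we may assume that $H=P_1\times P_2$ with standard Hanner polytopes $P_1,P_2$. The vertices of $H$ are the points $(v_1,v_2)$, and those of $H^\circ$ are the points $(w_1,0)$ and $(0,w_2)$, where $v_i$ and $w_i$ are vertices of $P_i$ and $P_i^\circ$. Thus \eqref{eq:CL} is inherited from the factors. The value of $\PP(H)$ follows from Lemma \ref{lem:sums}(iii).

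Let $\la^i,\mu^i$ be balanced weights for $P_i$, and let $\pi_i$ be the corresponding numbers in (c). Extend $\la^i$ from $\partial P_i$ to $P_i$ by
$$\la^i_{v_i}(rx)=\frac{1+r}2\,\la^i_{v_i}(x)+\frac{1-r}2\,\la^i_{v_i}(-x),\qquad x\in\partial P_i,\quad 0<r\le1.$$
The extended functions still satisfy the identities in (a). They are positive $m_i$-almost everywhere. Indeed, by \eqref{eq:CL} for $P_i$, if $x$ lies in a facet $F$, then $v_i$ belongs to $F$ or to $-F$, so (b) applies to $x$ or to $-x$. Moreover, \eqref{eq:polar}, the evenness of $\sigma_i$, and conditions (c) and (a) give
\begin{equation}\label{eq:mean}
\int_{P_i}\la^i_{v_i}\,dm_i=\int_{\partial P_i}\la^i_{v_i}\,d\sigma_i=\sum_{w_i}\pi_i(v_i,w_i)=\tau_i(G_{v_i}).
\end{equation}

For $x=(x_1,x_2)\in\partial H$, and for $y=(ty_1,(1-t)y_2)\in\partial H^\circ$ as in Lemma \ref{lem:sums}(ii), define
$$\la_{(v_1,v_2)}(x)=\la^1_{v_1}(x_1)\,\la^2_{v_2}(x_2),\qquad \mu_{(w_1,0)}(y)=t\,\mu^1_{w_1}(y_1),\qquad \mu_{(0,w_2)}(y)=(1-t)\,\mu^2_{w_2}(y_2).$$
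Condition (a) follows at once from (a) for the factors. To check (b) and (c), it suffices by symmetry to consider $v=(v_1,v_2)$ and $w=(w_1,0)$. Then $v\sim w$ if and only if $v_1\sim w_1$. Also $F_w=F_{w_1}\times P_2$, and $y\in G_v$ if and only if $y_1\in G_{v_1}$ and $y_2\in G_{v_2}$. So (b) follows from (b) for $P_1$ and the positivity of $\la^2_{v_2}$ on $P_2$. Finally, Lemma \ref{lem:sums} gives
$$\int_{F_w}\la_v\,d\sigma=\frac{n_1}n\,\pi_1(v_1,w_1)\int_{P_2}\la^2_{v_2}\,dm_2,\qquad
\int_{G_v}\mu_w\,d\tau=\frac{n_1}n\,\pi_1(v_1,w_1)\,\tau_2(G_{v_2}).$$
These are equal by \eqref{eq:mean}, which proves (c).
\end{proof}

\section{Distance from a body $K$ to a Hanner polytope}\label{sec:distance}

A polytope is determined, up to a linear map, by the matrix of all vertex-facet pairings $\ip vw$. This is the familiar principle behind slack matrices (see, for example, \cite{GMW}). The defect of a copy involves only the pairs $v\sim w$, but under \eqref{eq:CL} symmetry supplies all the other entries. We need a quantitative form of this observation.

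\begin{proposition}\label{prop:distance}
Let $H\subset\R^n$ be a symmetric convex polytope satisfying \eqref{eq:CL}, and let $K\subset\R^n$ be a symmetric convex body. If $(q_v),(p_w)$ is a copy of $H$ in $K$ with defect $\eta$, then
$$(2n+1)\,\eta\ge1-\frac1{\dBM(K,H)}.$$
\end{proposition}

\begin{proof}
We may assume that $(2n+1)\eta<1$. By \eqref{eq:CL}, every pair $v,w$ satisfies $v\sim w$ or $-v\sim w$. Since $q_{-v}=-q_v$, we get
\begin{equation}\label{eq:matrix}
|\ip{q_v}{p_w}-\ip vw|\le\eta\qquad\text{for all }v,w.
\end{equation}
As in Auerbach's lemma, choose vertices $v_1,\dots,v_n$ of $H$ that maximize $|\det(v_1,\dots,v_n)|$. By Cramer's rule, the coordinates in this basis of any vertex of $H$, and hence of any point of $H$, lie in $[-1,1]$. Define a linear map $T$ by $Tv_i=q_{v_i}$. Then \eqref{eq:matrix} gives
\begin{equation}\label{eq:T}
|\ip{Tx}{p_w}-\ip xw|\le n\eta\,\norm x_H\qquad\text{for all }x\in\R^n\text{ and all }w.
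\end{equation}
Taking the maximum over $w$ and using $p_w\in K^\circ$, we obtain
\begin{equation}\label{eq:lower}
(1-n\eta)\norm x_H\le\max_w\,\ip{Tx}{p_w}\le\norm{Tx}_K.
\end{equation}
So $T$ is invertible, and $L=T^{-1}K$ satisfies $L\subset(1-n\eta)^{-1}H$.

For the opposite inclusion, let $z_v=T^{-1}q_v\in L$. The first inequality in \eqref{eq:lower} with $x=z_v-v$, followed by \eqref{eq:matrix} and \eqref{eq:T}, yields
$$(1-n\eta)\norm{z_v-v}_H\le\max_w\,\ip{q_v-Tv}{p_w}\le(n+1)\eta.$$
Thus $\norm{z_v-v}_H\le\eps$, where $\eps=(n+1)\eta/(1-n\eta)<1$. For every $y\in\R^n$ it follows that
$$\norm y_{L^\circ}\ge\max_v\,\ip{z_v}y\ge(1-\eps)\norm y_{H^\circ},$$
which means that $L\supset(1-\eps)H$. The two inclusions give
$$\frac1{\dBM(K,H)}\ge(1-\eps)(1-n\eta)=1-(2n+1)\eta.\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Main theorem]
Choose a standard Hanner polytope $H$ with $\dBM(K,H)=1+\de$. After a linear transformation of $K$ we have $H\subset K\subset(1+\de)H$. By Proposition \ref{prop:weights}, $\PP(H)=4^n/n!=\PP(B_\infty^n)$, and Propositions \ref{prop:volume} and \ref{prop:distance} both apply to $H$. Together they give
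$$\PP(K)\ge\PP(B_\infty^n)\Big(1+\frac c{2n+1}\cdot\frac\de{1+\de}-C\de^2\Big).$$
There are finitely many standard Hanner polytopes in $\R^n$, so $c$ and $C$ may be taken to depend on $n$ only. For $\de\le\de_0(n):=\min\big\{1,\frac c{4C(2n+1)}\big\}$ we conclude that
$$\PP(K)\ge\PP(B_\infty^n)+\frac{c\,\PP(B_\infty^n)}{4(2n+1)}\,\de.\qedhere$$
\end{proof}

\end{document}
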